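\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\gfr}{\mathfrak g}
\newcommand{\tfr}{\mathfrak t}
\newcommand{\pfr}{\mathfrak p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bA}{\mathbb A}
\newcommand{\GG}{\mathbb G}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\Gad}{G_{\mathrm{ad}}}
\newcommand{\Tad}{T_{\mathrm{ad}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
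\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Equivariant Bruhat-Tits group schemes]{Equivariant Bruhat-Tits group schemes on the wonderful compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the equivariant smooth affine models of a semisimple group $G$ on the wonderful compactification of its adjoint group. In characteristic zero, every equivariant Lie algebra bundle extending $\Lie G$ integrates to exactly one such model, and the models are listed by filtrations of $\Lie G$. In every characteristic, and on every smooth toroidal compactification, the only obstruction to interpolating admissible boundary data lies in a maximal torus. For data given by concave functions we obtain an existence criterion, the restriction to every arc, and the component groups of the fibres.
\end{abstract}

\subjclass[2020]{14L15, 14M27, 20G25}
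\keywords{Bruhat-Tits group scheme, parahoric group, wonderful compactification}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G$ be a connected semisimple group over an algebraically closed field $k$ of characteristic $p\ge 0$, with Lie algebra $\gfr$ and adjoint group $\Gad$. Let $\bX$ be the wonderful compactification of $\Gad$ \cite{DP,BK}. The group $\Gad\times\Gad$ acts on the constant group scheme $\Gad\times G\to\Gad$ by
\begin{equation}\label{action}
(a,b)\cdot(x,g)=(axb^{-1},\,bgb^{-1}).
\end{equation}
An \emph{equivariant model} on $\bX$, or on another equivariant compactification, is a smooth affine group scheme which extends $\Gad\times G$ together with this action, and whose fibres at points of codimension one are connected. In this paper we determine
\begin{itemize}
\item all equivariant models on $\bX$ when $p=0$, in terms of linear algebra;
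\item all equivariant models on smooth toroidal compactifications for any $p$, in terms of models over $k[[z]]$ and a condition on a maximal torus;
\item for models of Bruhat-Tits type, the restriction to every arc and the component group of every fibre.
\end{itemize}

\subsection{Group embeddings and Bruhat-Tits group schemes}
Fix $T\subset B\subset G$, with roots $\Phi$, simple roots $S$ and Weyl group $W$. The orbits in $\bX$ and the standard parabolic subgroups $P_I$ are both indexed by the subsets $I\subset S$. Balaji and Pandey \cite[Theorem 1.1]{BP1} proposed to realize this correspondence by a single group scheme. For $p=0$ and $G$ almost simple and simply connected, they constructed a Lie algebra bundle on $\bX$ and integrated it to an affine group scheme using a Kawamata cover. Along a curve $C_I$ through the orbit indexed by $I$, this was meant to give the standard parahoric group scheme $\cG^{st}_I$ of $P_I$.

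As recorded in \cite{BP2}, Heinloth noticed that the description in higher codimension was inaccurate. In the corrected theory \cite{BP2}, one attaches concave functions to the components of a normal crossing divisor, and their sum appears where the components meet. Affineness for arbitrary concave functions vanishing at $0$ is treated, under a tameness assumption, in \cite{BP3}. Earlier constructions over bases of higher dimension are in \cite[\S3.9.4]{BT}, \cite{PZ} and \cite{Lo}. These results construct group schemes from data in one fixed apartment. They do not say which group schemes respect the action that defines the orbits of $\bX$. For vector bundles that question was answered by Kato \cite{Ka}, following Klyachko's work on toric varieties \cite{Kl}. We answer it for models of $G$.

\subsection{Statement of main results}
Put $A=k[[z]]$ and $K=k((z))$. An \emph{arc} is an $A$-point whose generic point lies in $\Gad$. A cocharacter $\lambda$ of $\Tad$ defines the arc $z^\lambda=\lambda(z)$. The curve $C_I$ is given by $\lambda_I=\sum_{\alpha\in I}\omega_\alpha^\vee$, where the $\omega^\vee_\alpha$ are the fundamental coweights.

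\subsubsection{The case of characteristic zero}
Filtrations $(F_n)_{n\in\ZZ}$ of $\gfr$ are increasing, with $F_n=0$ for $n\ll0$ and $F_n=\gfr$ for $n\gg0$. We write $\tfr=\Lie T$ and $\mathfrak b=\Lie B$.

\begin{thm}\label{A}
Let $p=0$. Every equivariant Lie algebra bundle on $\bX$ which extends $\Gad\times\gfr$ is the Lie algebra of a unique equivariant model. These objects correspond bijectively to families $(F^\alpha)_{\alpha\in S}$ of filtrations of $\gfr$ such that
\begin{enumerate}
\item[(a)] $[F^\alpha_m,F^\alpha_n]\subset F^\alpha_{m+n}$;
\item[(b)] $[\mathfrak b,F^\alpha_n]\subset F^\alpha_n$, and $[\gfr_{-\beta},F^\alpha_n]\subset F^\alpha_{n+\langle\beta,\omega_\alpha^\vee\rangle}$ for $\beta\in S$;
\item[(c)] $\tfr$ has a basis such that every $F^\alpha_n\cap\tfr$ is spanned by a part of it.
\end{enumerate}
The Lie algebra of the model along the arc $\omega_\alpha^\vee(z)$ is $\sum_n z^nA\,F_n^\alpha$.
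\end{thm}

No integrability is assumed, even in codimension one, and the models need not come from concave functions. Affineness is not formal: without equivariance, a smooth affine group scheme may have no smooth affine extension across codimension two although its Lie algebra extends to a vector bundle (Example \ref{nonaffine}).

\subsubsection{The case of arbitrary characteristic}
Let $\Sigma$ be a smooth fan subdividing the dominant chamber, $\Sigma(1)$ the set of primitive generators of its rays, and $\bX_\Sigma$ the associated toroidal compactification, with boundary divisors $D_\lambda$, $\lambda\in\Sigma(1)$. The trivial subdivision gives $\bX$.

A \emph{model over $A$} is a smooth affine $A$-group scheme $\cH$ with generic fibre $G_K$ and connected special fibre. Call it \emph{$\lambda$-admissible} if $\cH(A)\subset G(K)$ is stable under the substitutions $z\mapsto cz$, $c\in A^\times$, and is normalized by
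\[
\cS_\lambda:=\Gad(A)\cap z^{-\lambda}\Gad(A)z^{\lambda}.
\]
Its \emph{toral part} is the closure of $T_K$. A finite family of toral parts is \emph{compatible} if it is interpolated along the coordinate hyperplanes of an affine space by a smooth affine group scheme (see \S\ref{chamber}).

\begin{thm}\label{B}
For any $p$, the map $\cG\mapsto((z^\lambda)^*\cG)_{\lambda\in\Sigma(1)}$ is a bijection from the equivariant models on $\bX_\Sigma$ to the families $(\cH_\lambda)$ of $\lambda$-admissible models whose toral parts are compatible on every maximal cone of $\Sigma$.
\end{thm}

For a concave function $f:\Phi\to\ZZ$, let $\cG_f$ be its Bruhat-Tits group scheme over $A$, with toral part $T_A$. Let $W_f$ be generated by the reflections $s_r$ with $f(r)+f(-r)=0$.

\begin{thm}\label{C}
Let $p$ be arbitrary and let $f_\lambda$, $\lambda\in\Sigma(1)$, be concave functions.
\begin{enumerate}
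\item There is an equivariant model $\cG$ on $\bX_\Sigma$ with $(z^\lambda)^*\cG=\cG_{f_\lambda}$ for all $\lambda$ if and only if
\[
f_\lambda(r)\le\max(0,-\langle r,\lambda\rangle)\qquad\text{for all $\lambda$ and $r$}.
\]
It is then unique.
\item Let $\gamma$ be any arc, $n_\lambda$ its intersection number with $D_\lambda$, and $f=\sum n_\lambda f_\lambda$. The identity component of $\gamma^*\cG$ is conjugate under $\Gad(A)$ to $\cG_f$. The component group of its special fibre is
\[
\Big(\bigcap_{n_\lambda>0}W_{f_\lambda}\Big)\Big/W_f .
\]
\item If $p\neq2,3$, these finitely many group schemes are all the equivariant models with toral parts $T_A$.
\end{enumerate}
\end{thm}

\subsubsection{The standard parahorics}
The classifying property proposed in \cite{BP1} cannot be achieved on $\bX$, but it holds after a canonical blow-up.

\begin{Cor}\label{D}
\begin{enumerate}
\item For any $p$, there is a unique equivariant model on $\bX$ which restricts to $\cG^{st}_{\{\alpha\}}$ along $\omega^\vee_\alpha(z)$ for all $\alpha\in S$. All its fibres are connected.
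\item Let $p=0$, let $G$ be almost simple, and let $|I|\ge2$. No smooth group scheme on $\bX$ with fibres $G$ over $\Gad$, equivariant or not, restricts to $\cG^{st}_{\{\alpha\}}$ along $\omega^\vee_\alpha(z)$ for all $\alpha\in I$ and to $\cG^{st}_I$ along $z^{\lambda_I}$.
\item Let $\widetilde\bX\to\bX$ be given by the barycentric subdivision of the chamber. For any $p$, there is a unique equivariant model on $\widetilde\bX$ which restricts to $\cG_I^{st}$ along $z^{\lambda_I}$ for every $I\ne\emptyset$. Its fibres are connected. It is isomorphic to $\cG_I^{st}$ along the lift of every arc of $\bX$ that meets the divisors indexed by $I$ transversally and misses the others.
\end{enumerate}
\end{Cor}

The proofs use no ramified covers. We take the smooth locus of an approximation to the affine hull of the group scheme given in codimension one. Affine hulls were used for related purposes in \cite[Ch.~VII]{Ra} and \cite{Lo}. Affineness then comes from the affineness of maximal \'etale loci \cite[Tag 0ECD]{St} and from a lifting of Weyl group elements. For $p>0$ we do not have a description of compatibility by linear algebra for general toral parts. The loop group embeddings of \cite{BP1} are not considered here.

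\section{Preliminaries}

\subsection{Lie data}
Let $\ell$ be the rank of $G$ and $U^\pm$ the unipotent radicals of $B$ and its opposite. Normalize the root homomorphisms $u_r$ so that
\begin{equation}\label{sl2}
u_r(a)u_{-r}(b)=u_{-r}\Big(\frac b{1+ab}\Big)\,r^\vee(1+ab)\,u_r\Big(\frac a{1+ab}\Big).
\end{equation}
Then $n_r(a)=u_r(a)u_{-r}(-a^{-1})u_r(a)$ represents $s_r$, and $n_r(ca)=r^\vee(c)n_r(a)$.

Let $\delta(g)$ be the determinant of the diagonal block of $\Ad(g)$ belonging to $\Lie U^+$. Then $\delta(v\tau u)=(2\rho)(\tau)$ on $U^-TU^+$, where $2\rho$ is the sum of the positive roots, and $\delta$ vanishes on the other cells $B^-wB$.

\subsection{Arcs and loop groups}
For a scheme $\cG$ over $Z$ and $\gamma\in Z(A)$, let $\cG(\gamma)$ be the set of sections of $\gamma^*\cG$.

\begin{lem}\label{arc}
Let $Z$ be a smooth variety, $Z^\circ$ a dense open subset, and $\cG,\cG'$ smooth affine $Z$-schemes. Let $\varphi:\cG\to\cG'$ be a morphism defined over $Z^\circ$. Suppose that $\varphi(\cG(\gamma))\subset\cG'(\gamma)$ whenever $\gamma\in Z(A)$ is transversal, at a general point, to a divisor contained in $Z\setminus Z^\circ$. Then $\varphi$ extends to $Z$.
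\end{lem}

\begin{proof}
We may assume $Z$ affine. If $\varphi$ does not extend, the pull-back of some function on $\cG'$ has a pole along a prime divisor $E$ of $\cG$. By flatness $E$ dominates a divisor in $Z\setminus Z^\circ$. The function has a pole along an $A$-point of $\cG$ transversal to $E$ at a general point. By smoothness, this point lies over a $\gamma$ as in the statement, a contradiction.
\end{proof}

By gluing with the constant group over $\GG_m$ (\cite[\S6.2, D.4]{BLR}), we regard a model $\cH$ over $A$ as a group scheme over $\bA^1=\Spec k[z]$. For $c\in A^\times$, its group of sections along the $A$-point $cz$ of $\bA^1$ is the image of $\cH(A)$ under $z\mapsto cz$. By Lemma \ref{arc}, $\cH$ is determined by $\cH(A)$.

For dominant $\lambda$ put $m_\lambda(r)=\max(0,-\langle r,\lambda\rangle)$. The next fact is standard.

\begin{lem}\label{segment}
The group $\cS_\lambda$ is generated by $\Tad(A)$ and the $u_r(z^{m_\lambda(r)}A)$.
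\end{lem}

\begin{proof}
These subgroups lie in $\cS_\lambda$. An element $b\in\cS_\lambda$ preserves $\gfr(A)\cap\Ad(z^{-\lambda})\gfr(A)$, whose image in $\gfr$ is the Lie algebra of the parabolic subgroup $P(\lambda)\supset B$. So $b(0)$ lies in the image of $P(\lambda)$, and we may assume $b(0)=1$. Then $b=v\tau u\in U^-(A)\Tad(A)U^+(A)$. Since $\tau u\in\cS_\lambda$, we have $z^\lambda vz^{-\lambda}\in U^-(A)$. This is the required bound on the root coordinates of $v$.
\end{proof}

\subsection{The big cell}
Call a model $\cH$ over $A$ \emph{$T$-stable} if $\Tad(A)$ normalizes $\cH(A)$. Admissible models are $T$-stable. By Lemma \ref{arc} for $Z=\Tad\times\bA^1$, the torus $\Tad$ acts on a $T$-stable model by conjugation.

\begin{lem}\label{cell}
Let $\cH$ be $T$-stable, with toral part $\cT$.
\begin{enumerate}
\item The scheme $\cT$ is the fixed point scheme of $\Tad$. It is smooth with connected fibres, and $T\to\Tad$ extends to $\cT$.
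\item There is a function $f:\Phi\to\ZZ$, the \emph{root function} of $\cH$, such that $a\mapsto u_r(z^{f(r)}a)$ identifies $\GG_a$ with a closed subgroup $\cU_r$ of $\cH$. Multiplication identifies
\[
\Omega=\prod_{r<0}\cU_r\times\cT\times\prod_{r>0}\cU_r
\]
with the open subscheme $\{\delta\ne0\}$ of $\cH$.
\item We have $f(r)+f(-r)\ge0$, and the pair $(f,\cT)$ determines $\cH$.
\end{enumerate}
\end{lem}

\begin{proof}
Fixed point schemes of tori are smooth \cite[A.8.10]{CGP}, so they are the closures of their generic fibres. Their fibres are connected, because centralizers of tori in connected linear groups are connected.

Let $\nu$ be a regular dominant cocharacter. By \cite[2.1.8, 2.1.11]{CGP}, the subgroups $\cU^\pm$ contracted by $\pm\nu$ are closed and smooth, and $\cU^-\times\cT\times\cU^+\to\cH$ is an open immersion. Define $\cU_{\pm r}$ in the same way inside the fixed point scheme of the subtorus $(\ker r)^0_{\rm red}$. The coordinate ring of a contracted group is positively graded over $k[z]$, so it is generated by homogeneous lifts of a basis of the cotangent space at the identity. This gives the description of $\cU_r$. It also shows that $\prod_{\pm r>0}\cU_r\to\cU^\pm$ is a closed immersion, hence an isomorphism. The action of $\cT$ on the lines $\Lie\cU_r$ defines $\cT\to\Tad$.

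The function $\delta$ is regular on $\cH$ because $\Lie\cH$ is the sum of its weight spaces, and it is invertible on $\Omega$. The complement of the affine open set $\Omega$ in $\{\delta\ne0\}$ has pure codimension one. It lies in the special fibre, which is irreducible and meets $\Omega$. Hence it is empty.

For $r>0$, the value of $\delta$ on \eqref{sl2} is $(1+ab)^{\langle2\rho,r^\vee\rangle}$. Its integrality gives $f(r)+f(-r)\geq 0$. Finally $\cH(A)=\Omega(A)\Omega(A)$, because $\Omega$ is smooth and fibrewise dense.
\end{proof}

For a $T$-stable $\cH$, the antidiagonal copy of $\cT$ in $\Tad\ltimes\cH$ is closed and central. By \cite[Th.~4.C, Prop.~2.3.1]{An} the quotient
\begin{equation}\label{sharp}
\cH^\sharp=(\Tad\ltimes\cH)/\cT
\end{equation}
is a smooth affine group scheme. It is a $T$-stable model of $\Gad$, with toral part the constant torus $\Tad$ and with the same root function $f$. We define $W_f$ for any root function as in the introduction.

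\begin{lem}\label{weyl}
The Weyl group of the special fibre of $\cH^\sharp$ with respect to $\Tad$ is $W_f$.
\end{lem}

\begin{proof}
This Weyl group is generated by the $s_r$ for which the centralizer of $(\ker r)^0_{\rm red}$ is not solvable \cite[7.1.9]{Sp}. That centralizer is generated by $\Tad$ and the fibres of $\cU_{\pm r}$. If $f(r)+f(-r)>0$, these two fibres commute by \eqref{sl2}, so it is solvable. If $f(r)+f(-r)=0$, the section $n_r(z^{f(r)})$ represents $s_r$.
\end{proof}

\subsection{Bruhat-Tits group schemes and standard parahorics}
A function $f:\Phi\to\ZZ$ is \emph{concave} if $f(r)+f(-r)\ge0$ and $f(r+s)\le f(r)+f(s)$ whenever $r+s\in\Phi$. By \cite[\S4.6]{BT} there is then a $T$-stable model $\cG_f$ with root function $f$ and toral part $T_A$. The group $\cG_f(A)$ is generated by $T(A)$ and the $u_r(z^{f(r)}A)$.

The standard parahoric group scheme $\cG_I^{st}$ has as $A$-points the inverse image of $P_I=P(\lambda_I)$ in $G(A)$. It is $\cG_f$ for the function
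\begin{equation}\label{st}
f^{st}_I(r)=\begin{cases}1&\text{if }\langle r,\lambda_I\rangle<0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\section{The Weyl chamber case}\label{chamber}

Let $\bA=\Spec k[x_1,\dots,x_m]$. For a set $I$ of indices let $\bA_I$ be the open subset where $x_j\ne0$ for all $j\notin I$. Put $\bA_i=\bA_{\{i\}}$ and $\bA'=\bigcup_i\bA_i$. The complement of $\bA'$ has codimension at least two. For a scheme $Z$ over $\bA$ write $Z'=Z\times_\bA\bA'$.

Let $\cH_1,\dots,\cH_m$ be $T$-stable models, with root functions $f_i$ and toral parts $\cT_i$. Their pull-backs by $x_i:\bA_i\to\bA^1$ glue to a group scheme $\cG'$ over $\bA'$. Likewise the $\cT_i$ glue to $\cT'$. The $\cT_i$ are \emph{compatible} if $\cT'$ extends to a smooth affine group scheme $\cT$ over $\bA$. A smooth affine extension from $\bA'$ is always unique, being the spectrum of the ring of global functions.

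\begin{thm}\label{toric}
\begin{enumerate}
\item The group scheme $\cG'$ extends to a smooth affine group scheme $\cG$ over $\bA$ if and only if the $\cT_i$ are compatible. In that case $\cG$ contains the open subscheme
\begin{equation}\label{Omega}
\Omega=\prod_{r<0}\GG_a\times\cT\times\prod_{r>0}\GG_a,
\end{equation}
where the factor indexed by $r$ is embedded by $a\mapsto u_r\big(a\prod_ix_i^{f_i(r)}\big)$.
\item Suppose that $\cT=T\times\bA$. Let $x$ be a closed point, $I$ the set of its vanishing coordinates, and $f_I=\sum_{i\in I}f_i$. Then $\pi_0(\cG_x)=(\bigcap_{i\in I}W_{f_i})/W_{f_I}$.
\end{enumerate}
\end{thm}

If $\cG$ exists, the action of $\Tad$ extends to it, and the fixed point scheme is the required $\cT$. For the rest of this section we assume that $\cT$ exists.

\subsection{Construction of a quasi-affine group scheme}\label{hull}
Let $\Gamma=\Gamma(\cG',\cO)\subset k[G][x^{\pm1}]$. Define the smooth affine $\bA$-scheme $\Omega$ by \eqref{Omega}. Lemma \ref{cell} identifies $\Omega'$ with $\{\delta\ne0\}\subset\cG'$. Therefore $\Gamma[\delta^{-1}]=k[\Omega]$.

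Let $V_0\subset k[G]$ be a finite-dimensional subspace stable under left translations, and let $V=\Gamma\cap V_0[x^{\pm1}]$. Since $\cH_i(A)$ is Zariski dense in $G_K$, the elements of $V_0\otimes K$ that are regular on $\cH_i$ have bounded denominators. Hence $V$ is a finite $k[x]$-module. Let $C\subset\Gamma$ be the normalization of the $k[x]$-algebra generated by $V$, and let $Y=\Spec C$. By enlarging $V_0$ we can make $C$ contain any given finite subset of $\Gamma$. In particular we may assume
\[
Y'=\cG',\qquad \{\delta\ne0\}=\Omega\subset Y .
\]
Thus $Y\to\bA$ is smooth along the identity section. Let $\cG$ be the smooth locus of $Y\to\bA$. We claim that
\begin{equation}\label{functor}
\cG(Z)=Y(Z)=\cG'(Z')\qquad\text{for every smooth $\bA$-scheme $Z$.}
\end{equation}

The second equality holds because $Y$ is affine and $Z$ is normal. For the first, let $Z$ be affine and $g\in\cG'(Z')$. Left translation by $g$ acts on $\Gamma\otimes_{k[x]}k[Z]$ and on $V_0\otimes_kk[Z][x^{-1}]$. By flatness their intersection is $V\otimes_{k[x]}k[Z]$. As normalization commutes with smooth base change, the translation is an automorphism of $Y\times_\bA Z$. It takes the identity section to $g$. So $g$ lies in the smooth locus, proving \eqref{functor}.

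By Yoneda's lemma for smooth $\bA$-schemes, $\cG$ is a smooth group scheme with an action of $\Tad$, and it does not depend on $V_0$. It extends $\cG'$ and contains $\Omega$, and $\Gamma(\cG,\cO)=\Gamma$. We must show that it is affine.

\subsection{Affineness in the adjoint case}\label{adjoint}
We use the following theorem \cite[Tag 0ECD]{St}. \emph{For a morphism of finite type from a normal scheme $Y$ to an excellent regular scheme over a field, the inclusion in $Y$ of the maximal open subscheme on which it is \'etale is an affine morphism.}

Suppose that $G=\Gad$ and $\cT=\Tad\times\bA$. The Lie algebra $\cR$ of $\cG$ is free, with a basis $\theta_1,\dots,\theta_d$ which we view as left invariant vector fields. Each fibre of $\cR$ is the sum of $\Lie\Tad$ and one line for each root. In every characteristic, the differential of each root is nonzero on $\Lie\Tad$, and those of the simple roots form a dual basis. The centre of the fibre, being graded by weights, is therefore zero. So $\ad:\cR\to\operatorname{End}(\cR)$ is a split injection.

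Let $R$ be the matrix of the adjoint representation, an invertible matrix over $\Gamma$. We have $\theta_iR=R\ad(\theta_i)$. It follows that the $d\times d$ minors $J$ of the $d\times d^2$ matrix $(\theta_iR_{ab})$ generate the unit ideal of $\Gamma$. Enlarge $C$ so that it contains the $R_{ab}$ and the $J$, and so that the open sets $Y_J=\{J\neq0\}$ cover $Y$.

The $d$ entries of $R$ used in $J$ define a morphism $Y_J\to\bA\times\bA^d$. It is \'etale on $\cG\cap Y_J$, where its relative Jacobian is $J$. Conversely, $Y$ is smooth over $\bA$ wherever it is \'etale. Thus $\cG\cap Y_J$ is the maximal \'etale locus. By the theorem just quoted, $\cG\to Y$ is affine. Hence $\cG$ is affine.

\subsection{Lifting Weyl group elements}
We return to general $G$ and $\cT$.

\begin{lem}\label{lift}
Every $w\in\bigcap_{i\in I}W_{f_i}$ is represented by a section $n_w\in\cG(\bA_I)$.
\end{lem}

\begin{proof}
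Let $E$ be the fixed space of $w$ in the real cocharacter space. Let $M$ be the semisimple subgroup of $G$ generated by the root groups of the roots vanishing on $E$, and let $T_M=T\cap M$ be its maximal torus. In a finite reflection group, the pointwise stabilizer of a subspace is generated by the reflections it contains \cite[\S1.12]{Hu}. In particular $w$ has a representative $n\in M(k)$.

Fix $i\in I$. If $f_i(r)+f_i(-r)=0$, conjugation by $n_r(z^{f_i(r)})$ preserves $\cH_i$, so $s_r$ preserves the function $s\mapsto f_i(s)+f_i(-s)$. The zeros of this function therefore form a root system, with Weyl group $W_{f_i}$. Hence we can write $w=s_{r_1}\cdots s_{r_e}$, where each $r_j$ vanishes on $E$ and satisfies $f_i(r_j)+f_i(-r_j)=0$. The coroots $r_j^\vee$ span the orthogonal complement of $E$, so they generate $T_M$.

The formula $n_r(ca)=r^\vee(c)n_r(a)$ shows that each $r_j^\vee$ extends to a homomorphism $\GG_m\times\bA^1\to\cT_i$. Their product kills the kernel of $\GG_m^e\to T_M$, since it does so generically and this kernel is flat over $\bA^1$. So the inclusion of $T_M$ extends to $T_M\times\bA^1\to\cH_i$. Moreover
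\[
\prod_{j=1}^e n_{r_j}\big(x_i^{f_i(r_j)}\big)=n\,\tau_i,\qquad \tau_i\in T_M(k[x_i^{\pm1}]),
\]
is a section of $\cG'$ over $\bA_i$.

Put $n_w=n\prod_{i\in I}\tau_i$. Over $\bA_i$, for $i\in I$, this differs from $n\tau_i$ by a regular map to $T_M$, so it is a section of $\cG'$. By \eqref{functor} it lies in $\cG(\bA_I)$.
\end{proof}

\subsection{Proof of Theorem \ref{toric}}
Apply \S\S\ref{hull}--\ref{adjoint} to the models $\cH_i^\sharp$ of \eqref{sharp}. We obtain a smooth affine group scheme $\cG^\sharp$ over $\bA$. By \eqref{functor}, the quotient maps extend to a homomorphism
\[
q:\Tad\ltimes\cG\longrightarrow\cG^\sharp .
\]
By \eqref{Omega} it is surjective on Lie algebras, hence smooth. Its kernel is then smooth, and by \eqref{functor} it has the same points as $\cT$ on smooth $\bA$-schemes. So the kernel is $\cT$.

We show that $q$ is surjective over a closed point $x$, with vanishing coordinates $I$. The centralizer and the normalizer $N$ of $\Tad\times\bA$ in $\cG^\sharp$ are smooth and closed \cite[2.1.2]{Co}. The centralizer equals $\Tad$ over $\bA'$, hence everywhere. In particular $\Tad$ is a maximal torus of $\cG^\sharp_x$, and by conjugacy of maximal tori, $N_x$ meets every component of $\cG_x^\sharp$.

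A $k$-point of $N_x$ lifts to a section of $N$ over $\widehat\cO_{\bA,x}$. This section acts on $\Tad$ through a single element $w\in W$. Specializing it at the generic point of $x_i=0$ and using Lemma \ref{weyl}, we get $w\in W_{f_i}$ for all $i\in I$. By Lemma \ref{lift},
\begin{equation}\label{N}
N_x=\coprod_{w\in\bigcap_{i\in I}W_{f_i}}q(n_w(x))\,\Tad .
\end{equation}
The image of $q_x$ is an open subgroup containing $N_x$, so it is all of $\cG^\sharp_x$.

Thus $q$ is a torsor under the affine group scheme $\cT$ over the affine scheme $\cG^\sharp$. Therefore $\Tad\times\cG$ is affine, and so is $\cG$. This proves (1).

In (2), $q_x$ has connected kernel, so $\pi_0(\cG_x)=\pi_0(\cG_x^\sharp)$. This is the quotient of $N_x/\Tad$ by the Weyl group of the identity component. Pull $\cG^\sharp$ back to the line through $x$ on which $x_i=z$ for $i\in I$ and the other coordinates are constant. By \eqref{Omega}, its identity component is a $T$-stable model with toral part $\Tad$ and root function $f_I$. Now Lemma \ref{weyl} and \eqref{N} give (2). \qed

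\section{The group schemes on the wonderful compactification}

\subsection{The structure of $\bX_\Sigma$}
We use the local structure theorem, valid for all $p$ \cite[\S\S6.1--6.2]{BK}. A maximal cone $\sigma$ of $\Sigma$ gives an affine toric variety $\bY_\sigma\simeq\bA^\ell$ in the closure of $\Tad$. Its coordinates $x_\lambda$ are the characters dual to the generators $\lambda$ of $\sigma$. The map $(u,y,v)\mapsto uyv$ identifies $U^+\times\bY_\sigma\times U^-$ with an open subset $\bX_\sigma$, in which $D_\lambda$ has equation $x_\lambda=0$. The translates of the $\bX_\sigma$ cover $\bX_\Sigma$.

Say that an arc has \emph{type $\lambda$} if it meets $D_\lambda$ transversally and no other boundary divisor. An arc of type $\lambda$ in $\bX_\sigma$ has the form
\begin{equation}\label{typel}
u\,s\,z^\lambda\,v,\qquad u\in U^+(A),\quad s\in\Tad(A),\quad v\in U^-(A).
\end{equation}
So the arcs of type $\lambda$ are exactly the $az^\lambda b^{-1}$ with $a,b\in\Gad(A)$. By the Cartan decomposition an arbitrary arc is $az^\mu b^{-1}$, where $\mu=\sum n_\lambda\lambda$ lies in some $\sigma$. The $n_\lambda$ are its intersection numbers with the $D_\lambda$.

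\subsection{Proof of Theorem \ref{B}}
Let $\cG$ be an equivariant model and put $\cH_\lambda=(z^\lambda)^*\cG$. Its special fibre is connected, since $z^\lambda$ meets the open orbit of $D_\lambda$. By \eqref{action},
\begin{equation}\label{equiv}
\cG(a\gamma b^{-1})=b\,\cG(\gamma)\,b^{-1}\subset G(K)\qquad(a,b\in\Gad(A)).
\end{equation}
Taking $b\in\cS_\lambda$ and $a=z^\lambda bz^{-\lambda}$ shows that $\cS_\lambda$ normalizes $\cH_\lambda(A)$. Taking $a=\lambda(c)$ and $b=1$ shows that $\cH_\lambda(A)$ is stable under $z\mapsto cz$. So $\cH_\lambda$ is $\lambda$-admissible.

By \eqref{equiv} and Lemma \ref{arc}, the $\cH_\lambda$ determine $\cG$. For the same reason $\cG|_{\bY_\sigma}$ extends the group scheme $\cG'$ attached in \S\ref{chamber} to $(\cH_\lambda)_{\lambda\in\sigma}$. By Theorem \ref{toric} the toral parts are compatible.

Conversely, let $(\cH_\lambda)$ be given. For an arc $\gamma=az^\lambda b^{-1}$ of type $\lambda$ set
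\[
P(\gamma)=b\,\cH_\lambda(A)\,b^{-1}.
\]
This is well defined, because $\gamma$ determines the coset $b\cS_\lambda$. The groups $P(\gamma)$ satisfy \eqref{equiv}.

Theorem \ref{toric} gives a smooth affine group scheme on $\bY_\sigma$. Pull it back to $\bX_\sigma$ by $uyv\mapsto y$, and compose its identification with the constant group on $\bX_\sigma\cap\Gad$ with $g\mapsto v^{-1}gv$. Call the result $\cG_\sigma$. Along the arc $\gamma$ in \eqref{typel} we have $x_\lambda=cz$ with $c\in A^\times$. By admissibility,
\[
\cG_\sigma(\gamma)=v^{-1}\cH_\lambda(A)\,v=P(\gamma).
\]
Transport $\cG_\sigma$ by \eqref{action} to the translates of $\bX_\sigma$. All the resulting group schemes have group of sections $P(\gamma)$ along the arcs of type $\lambda$ on which they are defined. By Lemma \ref{arc} they agree on overlaps, so they glue to a smooth affine group scheme $\cG$ on $\bX_\Sigma$. Finally, \eqref{equiv} for $P$ and Lemma \ref{arc} for $Z=\Gad\times\Gad\times\bX_\Sigma$ show that the action \eqref{action} extends to $\cG$. \qed

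\subsection{Proof of Theorem \ref{C}}
Constant toral parts are compatible, and $\cG_f(A)$ is stable under $z\mapsto cz$. So for (1) we need only decide when $\cS_\lambda$ normalizes $\cG_f(A)$. It does if $f\le m_\lambda$, by Lemma \ref{segment}. Conversely, suppose it does, and choose $\tau\in T(k)$ with $r(\tau)\ne1$. The commutator of $u_r(z^{m_\lambda(r)})$ and $\tau$ is $u_r((1-r(\tau))z^{m_\lambda(r)})$, and it lies in $\cG_f(A)$. Hence $f(r)\le m_\lambda(r)$.

In (2), equivariance reduces us to $\gamma=z^\mu$, the arc $x_\lambda=z^{n_\lambda}$ of some $\bY_\sigma$. By \eqref{Omega}, the identity component of $\gamma^*\cG$ is a $T$-stable model with toral part $T_A$ and root function $f$. By Lemma \ref{cell}(3) it is $\cG_f$. Since $f_\lambda(r)+f_\lambda(-r)\ge0$, the group $W_f$ depends only on which $n_\lambda$ are positive. Theorem \ref{toric}(2) now gives the component group.

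If $p\ne2,3$, then $[\gfr_r,\gfr_s]=\gfr_{r+s}$ whenever $r+s$ is a root. So the root function of every $T$-stable model is concave, and (3) follows from Lemma \ref{cell}(3). Finiteness follows from $-m_\lambda(-r)\le f_\lambda(r)\le m_\lambda(r)$. \qed

\section{The Lie algebra bundles on $\bX$}\label{lie}

In this section $p=0$.

\subsection{Integration along an arc}

\begin{lem}\label{taylor}
Let $\cH$ be a smooth affine $A$-group scheme with connected fibres. A function $\varphi$ on $\cH_K$ is regular on $\cH$ if and only if $(\theta_1\cdots\theta_n\varphi)(1)\in A$ for all $n\ge0$ and $\theta_i\in\Lie\cH$. Consequently, a homomorphism between the generic fibres of two such group schemes extends as soon as it respects the Lie algebras.
\end{lem}

\begin{proof}
If $\varphi$ is not regular, write $\varphi=z^{-e}\psi$ with $e>0$ and with $\psi$ regular and nonzero on the special fibre. That fibre is smooth and connected and $p=0$, so some derivative of $\psi$ at $1$ is a unit. The other assertions follow at once.
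\end{proof}

For a filtration $F$ put $\pfr(F)=\sum z^nA\,F_n$. The lattices of this form are exactly the lattices in $\gfr(K)$ stable under all substitutions $z\mapsto cz$. For $F=F^\alpha$, condition (a) of Theorem \ref{A} says that $\pfr(F)$ is a Lie subalgebra. With $\lambda=\omega_\alpha^\vee$, condition (b) says that it is stable under $\ad\tfr$ and all $\ad(z^{m_\lambda(r)}\gfr_r)$. By Lemma \ref{segment} this means that it is stable under $\cS_\lambda$.

\begin{prop}\label{integrate}
If $F=F^\alpha$ satisfies \textup{(a)} and \textup{(b)}, then $F_n\cap\tfr=0$ for $n<0$, and $\pfr=\pfr(F)$ is the Lie algebra of a unique model over $A$. This model is $\omega_\alpha^\vee$-admissible.
\end{prop}

\begin{proof}
By (b) we have $\pfr=(\pfr\cap\tfr(K))\oplus\bigoplus_rz^{f(r)}\gfr_r(A)$ for some function $f$. The first summand preserves each of the others, so it lies in $\tfr(A)$. This gives the first assertion. It follows that $f$ is concave and that $\pfr\subset\pfr_0:=\Lie\cG_f$.

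Let $\mathfrak l$ be the Levi subalgebra with simple roots $S\setminus\{\alpha\}$. By (b), $F_0\cap\mathfrak l$ is an ideal of $\mathfrak l$. The centre of $\mathfrak l$ has dimension one, so this ideal is a sum of simple factors and possibly the centre. Hence $F_0\cap\tfr$ is the Lie algebra of a subtorus $T_0$.

We now use successive dilatations, as in \cite{Yu}, to construct models $\cH_i$ with Lie algebra $\pfr+z^i\pfr_0$, starting from $\cH_0=\cG_f$. Suppose $\cH_i$ is given. By Lemmas \ref{taylor} and \ref{arc}, $T_0$ maps to $\cH_i$, and $\Tad\times\GG_m$ acts on $\cH_i$ by conjugation and by rescaling $z$. The image of $\pfr$ in the Lie algebra of the special fibre is spanned by the image of $\Lie T_0$ and by vectors of nonzero weight. The latter are nilpotent. So this image is generated by algebraic subalgebras, and it is the Lie algebra of a connected subgroup $H$ \cite[\S7]{Bo}.

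Let $\cH_{i+1}$ be the dilatation of $\cH_i$ along $H$ \cite[\S3.2]{BLR}. It is smooth and affine, with Lie algebra $\pfr+z\Lie\cH_i$. Its special fibre is an extension of $H$ by a vector group, so is connected. For large $i$ we have $\Lie\cH_i=\pfr$. Uniqueness and admissibility follow from Lemma \ref{taylor} and the stability properties of $\pfr$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Let $(F^\alpha)$ satisfy (a), (b) and (c). Proposition \ref{integrate} gives admissible models $\cH_\alpha$. By (c) there is a basis $(h_j)$ of $\tfr$ such that the Lie algebras of their toral parts are $\bigoplus_jz^{d_\alpha(j)}Ah_j$, with $d_\alpha(j)\ge0$. These toral parts are compatible by Proposition \ref{tori} of the appendix. Theorem \ref{B} gives an equivariant model with Lie algebra $\pfr(F^\alpha)$ along each $\omega_\alpha^\vee(z)$, and shows that it is the only one.

Now let $\cR$ be an equivariant Lie algebra bundle extending $\Gad\times\gfr$. The lattices $\cR(\gamma)\subset\gfr(K)$ satisfy the analogue of \eqref{equiv}. Hence $\cR(\omega_\alpha^\vee(z))=\pfr(F^\alpha)$ for filtrations satisfying (a) and (b). By Lemma \ref{arc}, applied to total spaces, these filtrations determine $\cR$.

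It remains to check (c). Let $\sigma$ be the dominant chamber. The diagonal torus acts trivially on $\bY_\sigma=\bA^\ell$. Its invariants in $\cR|_{\bY_\sigma}$ form a projective $k[x]$-submodule of $\tfr[x^{\pm1}]$, which is graded by the action of $\Tad\times1$. As in \cite{Kl}, it has a homogeneous basis $\prod_\alpha x_\alpha^{d_\alpha(j)}h_j$. Then $F_n^\alpha\cap\tfr$ is spanned by the $h_j$ with $d_\alpha(j)\le n$. So (c) holds, and $\cR$ is the Lie algebra of the model attached to $(F^\alpha)$. \qed

\begin{ex}
Let $F^\alpha_{-1}=0$ and $F_1^\alpha=\gfr$, and let $F^\alpha_0$ be the derived algebra of $\Lie P_{\{\alpha\}}$. Conditions (a) and (b) hold, and the simple coroots give (c). For $\ell\ge2$ the toral parts are neither $T_A$ nor principal congruence subgroups of it. So this model does not come from concave functions, even on $\Phi\cup\{0\}$.
\end{ex}

\section{The standard parahorics and two examples}

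\subsection{Proof of Corollary \ref{D}}
The functions \eqref{st} satisfy $f_I^{st}\le m_{\lambda_I}$. The barycentric subdivision is a smooth fan whose rays are generated by the $\lambda_I$. So Theorem \ref{C}(1) gives the models in (1) and (3).

The group $W_{f_I^{st}}$ is the stabilizer of $\lambda_I$. An intersection of such stabilizers is generated by the reflections it contains. By Theorem \ref{C}(2), all fibres are connected. An arc as in (3) has the form $az^{\lambda_I}b^{-1}$, so the last assertion of (3) follows from equivariance.

For (2), suppose such a group scheme exists. The discriminant of the Killing form of its Lie algebra is a section of a line bundle on $\bX$, invertible on $\Gad$. Let $e_\alpha$ be its order along the divisor indexed by $\alpha$. Its order along $z^{\lambda_I}$ is $\sum_{\alpha\in I}e_\alpha$. On the other hand, by \eqref{st} the discriminant of $\Lie\cG^{st}_J$ has order $2|\Psi_J|$, where $\Psi_J=\{r:\langle r,\lambda_J\rangle>0\}$. Hence
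\[
|\Psi_I|=\sum_{\alpha\in I}|\Psi_{\{\alpha\}}|.
\]
But $\Psi_I$ is the union of the $\Psi_{\{\alpha\}}$, and each of these contains the highest root. This is a contradiction. \qed

\subsection{Connectedness and affineness}

\begin{ex}\label{g2}
Let $G$ be of type $G_2$, with short simple root $\alpha$ and long simple root $\beta$. On the two boundary divisors of $\bX$ take the parahorics at the points $\omega^\vee/2$, that is, $f(r)=\lceil-\langle r,\omega^\vee\rangle/2\rceil$ for $\omega^\vee=\omega^\vee_\alpha,\omega^\vee_\beta$. Theorem \ref{C}(1) applies. The roots with $f(r)+f(-r)=0$ are, respectively,
\[
\{\pm\beta,\pm(2\alpha+\beta)\}\qquad\text{and}\qquad\{\pm\alpha,\pm(3\alpha+2\beta)\}.
\]
These sets are disjoint, and their Weyl groups intersect in $\{\pm1\}$. So the fibres over the closed orbit have two components, and the identity component of the model is not affine. For $p\neq2$ this reflects the fact that the centralizer of the $2$-torsion of $T$ in $G_2$ is disconnected.

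The same happens on $\bY_\sigma=\bA^2$. Thus connectedness of all fibres, which is stated together with affineness in \cite{BP2,BP3}, cannot be required in general. Theorem \ref{toric}(2) gives the exact condition for it.
\end{ex}

\begin{ex}\label{nonaffine}
Let $p=0$ and $G=\mathrm{SL}_3$. Put
\[
T_1=\{\operatorname{diag}(a,a^{-1},1)\},\qquad T_2=\{\operatorname{diag}(b,b,b^{-2})\},\qquad u=1+x_3E_{13},
\]
and let $h_i$ span $\Lie T_i$. On $\bA^3\setminus\{x_1=x_2=0\}$, dilate the constant group along $T_1$ over $x_1=0$ and along $uT_2u^{-1}$ over $x_2=0$. The result is smooth and affine with connected fibres. Its Lie algebra extends to the free sheaf generated by $x_2h_1$, $x_1\Ad(u)h_2$ and $x_1x_2\gfr$.

Suppose that it extends to a smooth affine group scheme $\cG$ over $\bA^3$. The map to $G$ extends to $\cG$. A point of the fibre at the origin lifts to a section over $k[[x_1,x_2,x_3]]$. Modulo $(x_1,x_2)$, the image of this section in $G$ is a $k[[x_3]]$-point of $T_1\cap uT_2u^{-1}$. Comparing entries gives $b^{-2}=1$ and $x_3(b^{-2}-b)=0$, so $b=1$. Hence the fibre at the origin maps trivially to $G$.

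However, $\varepsilon=\operatorname{diag}(-1,-1,1)\in T_1\cap T_2$ defines a section of $\cG$ over the plane $x_3=0$ minus the origin. As $\cG$ is affine, this section extends to the origin, where its image is $\varepsilon\ne1$. So no such $\cG$ exists.
\end{ex}

\section{Appendix on models of tori}

We keep the notation of \S\ref{chamber} and assume $p=0$.

\begin{prop}\label{tori}
Let $\cT_1,\dots,\cT_m$ be smooth affine models of $T$ over $A$ with connected fibres. Suppose that $\Lie\cT_i=\bigoplus_jz^{d_i(j)}Ah_j$ for one basis $(h_j)$ of $\tfr$ and integers $d_i(j)\ge0$. Then the $\cT_i$ are compatible.
\end{prop}

\begin{proof}
Let $\cT=\Spec\Gamma(\cT',\cO)$. For smooth $Z$ over $\bA$ we have $\cT(Z)=\cT'(Z')$. So it suffices to prove that $\cT$ is smooth over $\bA$, and the group structure then follows. By Lemma \ref{taylor} each $\cT_i$, and hence $\cT$, maps to $T$. We work near a point $\tau_0\in T(k)$.

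The image of the special fibre of $\cT_i$ is a subtorus $T_i$, whose Lie algebra is spanned by the $h_j$ with $d_i(j)=0$. The elements of its ideal $\mathfrak a_i\subset k[T]$ become divisible by $z$ on $\cT_i$. Let $I=\{i:\tau_0\in T_i\}$, and fix $N$ greater than all $d_i(j)$. Define formal coordinates $y_j\in\widehat\cO_{T,\tau_0}$ by $\log(\tau/\tau_0)=\sum y_jh_j$.

If $d_i(j)>0$, the $j$-th coordinate on $\tfr$ factors through $\Lie(T/T_i)$. Truncating the logarithm of $T/T_i$ gives $l_{ij}\in k[T]$, independent of $\tau_0$, such that $y_j\equiv l_{ij}$ modulo $\mathfrak a_i^N$ whenever $\tau_0\in T_i$. This congruence for $\tau_0=1$ and Lemma \ref{taylor} show that $l_{ij}$ is divisible by $z^{d_i(j)}$ on $\cT_i$.

Let $\mathfrak m$ be the maximal ideal at $\tau_0$. The congruences
\[
L_j\equiv y_j\pmod{\mathfrak m^2},\qquad L_j\equiv l_{ij}\pmod{\mathfrak a_i^N}\quad(i\in I,\ d_i(j)>0)
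\]
have the solution $y_j$ in the completion. By faithful flatness they have a solution $L_j\in\cO_{T,\tau_0}$. Choose an affine neighbourhood $Q$ of $\tau_0$ such that:
\begin{itemize}
\item $L=(L_j):Q\to\bA^\ell$ is defined and \'etale, and the congruences modulo the $\mathfrak a_i^N$ hold on $Q$;
\item $Q\cap T_i$ is empty for $i\notin I$, and is cut out by the $L_j$ with $d_i(j)>0$ for $i\in I$.
\end{itemize}
Put $x^{d(j)}=\prod_{i\in I}x_i^{d_i(j)}$ and
\[
P=\{(\tau,x,v)\in Q\times\bA_I\times\bA^\ell:\ L_j(\tau)=x^{d(j)}v_j\text{ for all }j\}.
\]
This scheme is affine, and it is smooth over $\bA$ because it is \'etale over $\bA_I\times\bA^\ell$.

We claim that $P'=\cT'\times_TQ$. Both sides agree over the open torus of $\bA$, and both are empty over $x_i=0$ for $i\notin I$. Over $\bA_i$, for $i\in I$, the functions $L_j/x^{d(j)}$ are regular on $\cT'\times_TQ$ and define a birational morphism to $P$. Their Jacobian with respect to the basis $(x^{d(j)}h_j)$ of $\Lie\cT'$ equals the Jacobian of $L$. So this morphism is \'etale, hence an open immersion of affine schemes. The complement of its image has pure codimension one and lies in $\{x_i=0\}$. That divisor is the product of $Q\cap T_i$, a torus and an affine space, so it is irreducible, and the image meets it. This proves the claim.

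Taking global functions gives $\cT\times_TQ=P$. Hence $\cT$ is smooth over $\bA$.
\end{proof}

\end{document}
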